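\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{axioms}[lem]{Axioms}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\coker}{coker}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\X}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\SH}{\mathbf{SH}}
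\newcommand{\Ho}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\fr}{\mathsf{fr}}
\newcommand{\nis}{\mathsf{nis}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\uhom}{\underline{\mathrm{Hom}}}
\newcommand{\oW}{\overline W}

\begin{document}

\title{Framed motivic $\Gamma$-spaces over bases of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garkusha, Panin and {\O}stv{\ae}r proved that special framed motivic $\Gamma$-spaces model the
connective motivic spectra over an infinite perfect field. We determine the finite dimensional
noetherian base schemes, and the coefficients, for which such a theorem holds. The only obstruction
comes from the residue characteristics of points of codimension at least two. In particular, the theorem
holds in every dimension over $\mathbb F_p$ once $p$ is inverted, and over every base for torsion prime to
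the residue characteristics. Whenever it holds, it is an equivalence of homotopy theories. The proof rests on
a substitute for Morel's connectivity theorem which loses nothing with the dimension of the base.
\end{abstract}

\maketitle

\section{Introduction}

Segal's $\Gamma$-spaces describe connective spectra by functors on finite sets \cite{Seg,BF}.
Motivic homotopy theory has a second circle, and Garkusha, Panin and {\O}stv{\ae}r account for it with a
second variable which runs through the smooth schemes. Their main theorem \cite[Theorem 1.5]{GPO}
identifies the homotopy category of special framed motivic $\Gamma$-spaces over an infinite perfect field $k$
with the category $\SH(k)_{\geq0}$ of connective motivic spectra.

Their proof uses that a connective spectrum has no negative homotopy sheaves. Over a surface this is false,
as Ayoub showed \cite{Ay}. We prove that the $\Gamma$-space theorem nevertheless holds over bases of
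any dimension, in a range of coefficients which we determine exactly.

Throughout, $S$ is a separated noetherian scheme of finite Krull dimension, and $\M$ is the category of pointed
simplicial Nisnevich sheaves on $\Sm/S$. Following \cite[\S2]{GPO}, a \emph{motivic $\Gamma$-space} is an
$\M$-enriched functor
$$
\X\colon\Gamma^{\mathrm{op}}\boxtimes\Sm/S_+\longrightarrow\M .
$$
It is \emph{framed} if it takes values in the $\M$-category of pointed simplicial sheaves on Voevodsky's
category $\Fr_+(S)$. We extend $\X$ to simplicial objects by taking diagonals, and write $\X(\bS,U)$ for the
$S^1$-spectrum of $\X(-,U)$. Let $\G$ be the simplicial cone of the unit section of $\G_m$. The enrichment
provides $(S^1,\G)$-bispectra
$$
\X_{S^1,\G}(U)=\bigl(\X(S^i,U\times\G^{\wedge j})\bigr)_{i,j\geq0},
\qquad \ev(\X)=\X_{S^1,\G}(S).
$$

\begin{axioms}\label{axioms}
We call $\X$ \emph{special} if the following hold for all $U\in\Sm/S$ and $n\geq0$.
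\begin{enumerate}
\item $\X(0_+,U)=\ast=\X(n_+,\emptyset)$, and $\X(n_+,U)\to\X(1_+,U)^{\times n}$ is a local equivalence.
\item The presheaf $\pi_n^s\X(\bS,U)$ is $\A^1$-invariant and radditive. If $\X$ is framed, this presheaf is
also $\sigma$-stable.
\item (Cancellation) $\X(\bS,U\times\G^{\wedge n})\to\uhom(\G,\X(\bS,U\times\G^{\wedge n+1}))$ is a stable local
equivalence. Here $\uhom(\G,Y)$ is the sectionwise homotopy fibre of $1^*\colon Y(\G_m\times-)\to Y$.
\item ($\A^1$-invariance) $\X(\bS,U\times\A^1)\to\X(\bS,U)$ is a stable local equivalence.
\item (Nisnevich excision) $\X_{S^1,\G}(-)$ takes elementary Nisnevich squares to homotopy cartesian squares
in $\SH(S)$.
\end{enumerate}
It is \emph{very special} if in addition the sheaves $\pi_0^{\nis}\X(1_+,U)$ are sheaves of groups.
\end{axioms}

\begin{rem}\label{compare}
These are the axioms of \cite{GPO}, except that excision is imposed there on the $S^1$-spectra $\X(\bS,-)$
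in the local model structure. That form implies (5) over any base. For framed $\X$ over an infinite perfect field
the two lists are equivalent, since by (2) and (3) a weightwise local fibrant replacement of $\X_{S^1,\G}(U)$ is
motivically fibrant \cite[Lemma 2.6]{GP3}. Over any field, the $\Gamma$-spaces constructed below satisfy
the original form, by Morel's connectivity theorem. We do not claim this in positive dimension.
\end{rem}

Let $\SH(S)_{\geq0}$ be generated under colimits and extensions by the spectra $\G^{\wedge-n}\wedge U_+$ with
$n\geq0$ and $U\in\Sm/S$. Those with $n=0$ generate the \emph{very effective} spectra. For $E\in\SH(S)$ and a
prime $\ell$, let $E/\ell$ be the cofibre of $\ell$ on $E$. To treat characteristic zero at the same time, we
\emph{define} $E/0=E\otimes\Q$.

\begin{dfn}
Let $\Lambda$ be a subset of the set $\{0,2,3,5,\dots\}$ of characteristics. Let $\SH(S)^\Lambda_{\geq0}$ consist of
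the $E\in\SH(S)_{\geq0}$ with $E/\ell=0$ for all $\ell\notin\Lambda$. A motivic $\Gamma$-space has
\emph{coefficients in $\Lambda$} if all $\X_{S^1,\G}(U)$ lie in $\SH(S)^\Lambda_{\geq0}$.

The category $\Ho^{\fr}_{\Gamma\M}(S)^\Lambda$ consists of the special framed motivic $\Gamma$-spaces with
coefficients in $\Lambda$. As in \cite[Definition 1.4]{GPO}, its morphisms are the homotopy classes of maps
$\ev(\X)\to\ev(\mathcal Y)$.

The category $\Gamma\M^{\mathsf{sp}}(S)^\Lambda$ consists of the special motivic $\Gamma$-spaces with coefficients
in $\Lambda$ and the enriched natural transformations. Those inverted by $\ev$ are the
\emph{stable equivalences}.
\end{dfn}

\begin{thm}\label{main}
The following conditions on $S$ and $\Lambda$ are equivalent.
\begin{enumerate}
\item[(a)] Every point $s\in S$ whose residue characteristic lies in $\Lambda$ satisfies $\dim\OO_{S,s}\leq1$.
\item[(b)] $\ev\colon\Ho^{\fr}_{\Gamma\M}(S)^\Lambda\to\SH(S)^\Lambda_{\geq0}$ is an equivalence of homotopy
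categories.
\item[(c)] $\ev$ exhibits the $\infty$-category $\SH(S)^\Lambda_{\geq0}$ as the localization of
$\Gamma\M^{\mathsf{sp}}(S)^\Lambda$ at the stable equivalences.
\item[(d)] Every very effective object of $\SH(S)^\Lambda_{\geq0}$ is equivalent to $\ev(\X)$ for some motivic
$\Gamma$-space $\X$, subject to no axioms.
\end{enumerate}
\end{thm}

The theorem of \cite{GPO} is (b) for an infinite perfect field. Full faithfulness in (b) holds by definition,
whereas (c) recovers all mapping spaces from maps of $\Gamma$-spaces. By (d), no other choice of axioms can
enlarge the range (a).

\begin{cor}
Special framed motivic $\Gamma$-spaces model
\begin{enumerate}
\item the connective part of $\SH(S)[1/p]$ if $S$ is an $\mathbb F_p$-scheme, of any dimension;
\item the connective $\ell$-power torsion spectra if $\ell$ is invertible on $S$, of any dimension;
\item the connective rational spectra if and only if $\dim(S\otimes\Q)\leq1$;
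\item all of $\SH(S)_{\geq0}$ if and only if $\dim S\leq1$.
\end{enumerate}
\end{cor}

The main step is a connectivity theorem. Call $E\in\SH(S)$ \emph{admissible} if, for every $s\in S$ with
$\dim\OO_{S,s}\geq2$ and residue characteristic $p\geq0$, the spectrum $E/p$ vanishes on $\Spec\OO_{S,s}$.
Under (a), every object of $\SH(S)^\Lambda_{\geq0}$ is admissible. Write
$\{t_1,\dots,t_d\}\colon(\G_m^d)_+\to\G^{\wedge d}$ for the projection.

\begin{thm}\label{conn}
Let $E\in\SH(S)_{\geq0}$ be admissible, let $X\in\Sm/S$, and let $r>0$. For every
$\alpha\colon X_+\to S^r\wedge E$ there is a $d$ such that
$$
\alpha\{t_1,\dots,t_d\}\colon(X\times\G_m^d)_+\longrightarrow S^r\wedge E\wedge\G^{\wedge d}
$$
vanishes on a Nisnevich cover of $X\times\G_m^d$. Moreover, the bispectrum of sectionwise connective covers of the
weights of a fibrant model of $E$ maps to $E$ by a stable motivic equivalence.
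\end{thm}

\subsection*{Guide to the paper.}
In \S\ref{s2} we prove strict $\A^1$-invariance for $\A^1$-invariant framed sheaves supported on the closed fibre
of a local base. In \S\ref{s3} we show that the sheaves which concern us are $\A^1$-invariant. This is where the
coefficients enter. Theorem \ref{conn} follows in \S\ref{s4} by induction on $\dim S$. The $\Gamma$-spaces are
built in \S\ref{s5}, and \S\ref{s6} derives the necessity of (a) from a cuspidal curve.

\subsection*{Notation.}
\ \par\smallskip
\begin{tabular}{l|l}
$\Sm/S$ & smooth separated $S$-schemes of finite type\\
$\one$, $T$ & the sphere spectrum, the sheaf $\A^1/\G_m$\\
$\sigma$ & the map $(\PP^1,\infty)\to T$ and the framed correspondences it defines\\
$\langle u\rangle$ & the automorphism of $\one$ given by multiplying $T$ by a unit $u$\\
$i\colon s\to S$, $j\colon S^\circ\to S$ & for $S$ local, the closed point and its complement\\
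$X_s$, $X^\circ$ & the corresponding parts of an $S$-scheme $X$
\end{tabular}
\smallskip

Sheaves and cohomology refer to the Nisnevich topology unless we say otherwise. Presheaves are extended to
essentially smooth schemes by filtered colimits. We use localization, continuity and proper base change in
$\SH$, its invariance under nilpotent thickenings, and the joint conservativity of the residue fields \cite{CD2}.
By \emph{Morel's theorem} we mean the following: over any field the homotopy sheaves of a motivic spectrum are strictly
$\A^1$-invariant, and the negative ones vanish if the spectrum is connective (\cite[\S6]{Mor}, with \cite{HK} for
finite fields).

\subsection*{Relations to other works.}
The hypothesis on the field in \cite{GPO} comes from the strict $\A^1$-invariance theorem of \cite{GP2}. That
theorem was extended to finite fields in \cite[Appendix B]{EHKSY}, to imperfect fields by Druzhinin \cite{Dr2}, and
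by another method, with the characteristic inverted, by Garkusha \cite{Gar}. Bonart \cite{Bon} studies a rational
version of motivic $\Gamma$-spaces over a field. Over a base, Druzhinin, Kolderup and {\O}stv{\ae}r give formulas for
infinite loop spaces and pose the problem of finding an infinite loop space machine \cite{DKO1,DKO2}. The
connectivity theorems of \cite{SS,Dr1} lose $\dim S$ degrees, which is too much for $\Gamma$-spaces.

Theorem \ref{conn} is modelled on $K$-theory. By Bass's construction, negative $K$-classes become locally trivial after
multiplication by $\{t_1,\dots,t_d\}$. Moreover $K$ agrees with $KH$ modulo an invertible integer, and in characteristic
$p$ after inverting $p$ \cite{Wei}. Further borrowed ideas are credited where they occur. We do not extend the description of very
effective spectra by Suslin contractibility \cite[Theorem 1.7]{GPO}.

\section{Framed sheaves supported on a closed fibre}\label{s2}

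A framed correspondence of level $m$ from $X$ to $Y$ consists of a closed subset $Z\subset\A^m_X$ finite over $X$,
called its support, and a morphism $(\varphi,g)$ from an \'etale neighbourhood of $Z$ to $\A^m\times Y$ with
$\varphi^{-1}(0)=Z$. By Voevodsky's lemma this is the same as a map
$X_+\wedge(\PP^1)^{\wedge m}\to Y_+\wedge T^{\wedge m}$ \cite[\S3]{GP1}. Hence it defines a map $X_+\to Y_+$ in $\SH(S)$.

A \emph{framed presheaf} will mean a radditive $\sigma$-stable presheaf of abelian groups on $\Fr_+(S)$. Its
transfers are additive with respect to disjoint decompositions of the support. Any contravariant additive functor on the compact
objects of $\SH(S)$ restricts to an $\A^1$-invariant framed presheaf. The sheafification $F$ of a framed presheaf
is a framed presheaf, and so is each $H^q(-,F)$. The proof in \cite[\S16]{GP2} does not depend on the base.
Explicitly, a correspondence with support $\pi\colon Z\to X$ lifts along an \'etale $Y'\to Y$ as soon as $g|_Z$ does. It therefore
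gives a map $\pi_*(g|_Z)^{-1}F\to F$ of sheaves on the small site of $X$, and this induces the transfer on
cohomology because $\pi_*$ is exact.

\begin{lem}\label{hensel}
Let $(B,I)$ be a noetherian henselian pair, $\mathcal N\to\A^m_B$ affine \'etale, and $Z\subset\mathcal N$ a closed
subscheme. Suppose $Z_0=Z\otimes B/I$ is finite over $B/I$ and embeds in $\A^m_B$. After shrinking $\mathcal N$ around
$Z_0$, the scheme $Z$ is finite over $B$ and embeds in $\A^m_B$, and $\mathcal N$ is an \'etale neighbourhood of it.
\end{lem}

\begin{proof}
The quasi-finite locus of $Z$ contains $Z_0$ and is open in a finite $B$-scheme. In the reduction of the latter
modulo $I$, the subscheme $Z_0$ is open and closed. Lifting the idempotent gives an open and closed finite part of
$Z$ with reduction $Z_0$. Remove the rest of $Z$. Now $Z$ embeds by Nakayama's lemma. It is open and closed in its own
preimage in $\mathcal N$, and we remove the rest of that preimage.
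\end{proof}

\begin{lem}\label{compact}
Let $V$ be noetherian henselian local with closed point $v$, and let $W\to\A^1_V$ be affine \'etale with
$W_v\neq\emptyset$. After shrinking $W$ around $W_v$ we have $W=\oW\smallsetminus D$, where $\oW$ is projective over
$V$, the fibre $W_v$ is dense in $\oW_v$, and $D$ is the zero scheme of a section of an ample line bundle. If
$Z\subset W$ is closed and finite over $V$, there is a finite $V$-morphism $r\colon W\to\A^1_V$ vanishing on $Z$.
\end{lem}

\begin{proof}
We contract superfluous components as in \cite[\S6.7]{BLR}. Lift a nonzerodivisor on $W_v$ which has a zero on each
component, and let $A$ be the finite part of its zero scheme. By Zariski's main theorem $W$ is open in a scheme
$W_1$ finite over $\PP^1_V$, on which $A$ is a Cartier divisor. The maps $H^1(W_1,\OO((n-1)A))\to H^1(W_1,\OO(nA))$
are surjections of finite modules, hence bijective for large $n$. So some section $g$ of $\OO(nA)$ generates it
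along $A$. We get $q=1/g\colon W_1\to\PP^1_V$ with $q^{-1}(0)=nA$, and $q$ is quasi-finite along $W_v$.

Let $\oW\to\PP^1_V$ be the finite part of the Stein factorization, with the connected components missing $A$ discarded.
After shrinking, $W$ is open in $\oW$. Every curve in $\oW_v$ meets $q^{-1}(0)$, so $W_v$ is dense in $\oW_v$ and
$\oW\smallsetminus W$ is finite over $V$. On an affine neighbourhood of $\oW\smallsetminus W$, choose a function
vanishing on $\oW\smallsetminus W$ but at no generic point of $\oW_v$. Let $D$ be the union of the connected components of its zero scheme
which meet $\oW_v\smallsetminus W_v$. These are local and finite over $V$, since $V$ is henselian. Gluing the function with
$1$ gives a section of a line bundle with zero scheme $D$. This bundle has positive degree on each component of
$\oW_v$, so it is ample. Replace $W$ by $\oW\smallsetminus D$.

Finally, a high power of the bundle has a section which generates along $D$ and vanishes on $Z$. It defines a
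morphism $r$ which is proper and affine, hence finite.
\end{proof}

Let $e\colon W\to\A^1_V$ be affine \'etale, and fix a closed embedding $\iota\colon W\to\A^m_V$. The map
$$
W\times\A^m\longrightarrow\A^{1+m}_V,\qquad(w,\nu)\longmapsto(e(w),\iota(w)+\nu)
$$
is \'etale and embeds $W\times0$. Let $f$ be a function on an open subset of $W\times_VX$ whose zero scheme is finite
over $X$. The equations $(f,\nu)$ define a framed correspondence $c(f)$ from $X$ to $W$.

Suppose the zero scheme is the graph of $y\colon X\to W$, and let $u$ be the value of $df/de$ on it. Translate the support to the
origin and deform $(\varphi(x),g(x))$ through $(\varphi(\lambda x)/\lambda,g(\lambda x))$ to its linear part. This is
triangular with diagonal $(u,1,\dots,1)$, and can be deformed to a diagonal matrix. Thus, up to $\sigma$,
\begin{equation}\label{graph}
c(f)\ \text{is $\A^1$-homotopic to}\ y\circ\langle u\rangle,
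\end{equation}
and throughout the homotopy the support maps to $W$ by $y$.

\begin{lem}\label{excision}
Let $V$ be henselian local and essentially smooth over $S$, let $Z\subset\A^1_V$ be closed and finite over $V$, and let
$C$ be the henselization of $\A^1_V$ along $Z$. Let $P$ be an $\A^1$-invariant framed presheaf.
\begin{enumerate}
\item The map $P(\A^1_V\smallsetminus Z)\oplus P(C)\to P(C\smallsetminus Z)$ is surjective.
\item For each \'etale neighbourhood $W$ of $Z$ there is a linear combination $\psi$ of framed correspondences from $C$ to
$W\smallsetminus Z$ such that $a|_C=\psi^*(a|_{W\smallsetminus Z})$ for all $a\in P(W)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e\colon W\to\A^1_V$ be an affine \'etale neighbourhood of $Z$. We may shrink it, so we have $r$ as in Lemma
\ref{compact}. Choose a monic equation for $e$ over $\OO(V)[r]$, and an integer $N\geq3$ exceeding the $r$-degrees of its
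coefficients. For any $V$-scheme $X$, any $\mu\in\OO(X)$ and any monic polynomial $\chi$ of degree $N$ over $\OO(X)$, the
function $\mu e+\chi(r)$ has zero scheme finite over $X$. Indeed, substituting $-\chi(r)$ for $\mu e$ in the equation
of $\mu e$ gives a monic equation for $r$.

Let $y\colon C\to W$ be the canonical map. On $W\times_VC\times\A^1$ put
$$
f_\lambda=e-e(y)+r^{N-2}\bigl(r-\lambda r(y)\bigr)^2 .
$$
On $Z\times_VC$ this equals $e-e(y)$. Hence $c(f_\lambda)$ restricts to a homotopy of correspondences from
$C\smallsetminus Z$ to $W\smallsetminus Z$. The function $f_0$ depends only on $e(y)$, so $c(f_0)$ factors through
$\A^1_V\smallsetminus Z$.

The function $f_1$ is congruent to $e-e(y)$ modulo the square of the ideal of the graph $\Delta$ of $y$. So its zero scheme is
$\Delta\sqcup\Delta'$. The zeros of $e-e(y)$ on $Z\times_VC$ lie on $\Delta$, because $e^{-1}(Z)=Z$. Therefore the part $c'$ of
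$c(f_1)$ supported on $\Delta'$ is a correspondence from all of $C$ to $W\smallsetminus Z$. By \eqref{graph} the part supported on
$\Delta$ acts as $y^*$. For $a\in P(W\smallsetminus Z)$ we obtain $a|_{C\smallsetminus Z}=c(f_0)^*a-c'^*a$, which proves (1).
For (2), use the linear homotopy from $f_1$ to $r^N+1$ and put $\psi=c(r^N+1)-c'$.
\end{proof}

The next lemma is a henselian form of Quillen's trick; compare \cite{SS}.

\begin{lem}\label{move}
Let $X\in\Sm/S$, let $s\in S$, and let $Z\subset X$ be closed with $Z_s$ nowhere dense in $X_s$. Let $V$ be the
henselization of $X$ at a point $x\in Z_s$.
\begin{enumerate}
\item There are a closed $Z'\subset\A^1_V$, finite over $V$ and disjoint from the section $1$, an \'etale neighbourhood
$W$ of $Z'$, a lift $z\colon V\to W$ of the section $0$ with $z(x)\in Z'$, and a map $g\colon W\to X$, such that
$g^{-1}(Z)=Z'$ and $gz$ is the canonical map.
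\item Let $F$ be the sheafification of an $\A^1$-invariant framed presheaf $P$. A section of $F$ on $X$ which vanishes on
$X\smallsetminus Z$ vanishes on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $X$ is affine with an \'etale map $\epsilon\colon X\to\A^d_S$. Then $\epsilon(Z_s)$ lies in the zero set of a
nonzero polynomial $h$. Put $\gamma(t)=(t,t^N,\dots,t^{N^{d-1}})$ with $N>\deg h$, so that
$h(\epsilon(x)+\gamma(t))\neq0$. Let $W$ be the pullback of $X$ along $\epsilon+\gamma\colon\A^1_V\to\A^d_S$, with its evident
maps $z$ and $g$. The closed fibre of $Z'=g^{-1}(Z)$ is finite. Shrink $W$ so that it consists of the rational point $z(x)$ alone, and apply
Lemma \ref{hensel}. This proves (1).

For (2), we may assume that the section comes from $a\in P(X)$. By Lemma \ref{excision}(2) we have
$a|_V=z^*\psi^*(g^*a|_{W\smallsetminus Z'})$, and this is zero in $F(V)$.
\end{proof}

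When $S$ is the spectrum of a field, the following is the theorem of \cite{GP2,Dr2}.

\begin{thm}\label{strict}
Let $S$ be local, and let $F$ be an $\A^1$-invariant framed sheaf on $\Sm/S$ with $j^*F=0$. Then $F$ is strictly
$\A^1$-invariant.
\end{thm}

\begin{proof}
Write $H^q=H^q(-,F)$. Let $n\geq1$, and suppose $H^q$ is $\A^1$-invariant for $q<n$. Then
$$
N(X)=\ker\bigl(0^*\colon H^n(X\times\A^1)\to H^n(X)\bigr)
$$
is a sheaf, being the lowest cohomology presheaf of a complex which satisfies descent. We must show $N=0$.

We claim that if $B$ is essentially smooth and $Z\subset\A^1_B$ is finite over $B$, then every class in $H^n(\A^1_B)$ supported on
$Z$ is pulled back from $B$. As $N$ is a sheaf, we may assume $B$ henselian local. The henselization $C$ along $Z$ is a sum of
henselian local schemes, so $H^n(C)=0$. Hence $H^{n-1}(C\smallsetminus Z)$ surjects onto $H^n_Z(C)=H^n_Z(\A^1_B)$. By Lemma
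\ref{excision}(1) for $P=H^{n-1}$, so does $H^{n-1}(\A^1_B\smallsetminus Z)$. Thus $H^n_Z(\A^1_B)\to H^n(\A^1_B)$ is zero,
which proves the claim.

Let $c\in N(X)$. First let $V$ be the henselization of $X$ at a generic point $v$ of $X_s$. Since $j^*F=0$, the cohomology of an
open subset of $\A^1_V$ is that of its closed fibre with coefficients in the restriction of $F$. So $c$ vanishes outside the zero
scheme of a monic polynomial over $V$, and by the claim it vanishes on $\A^1_V$. Consequently $c$ is supported on $Z\times\A^1$ for
a nowhere dense closed subset $Z\subset X_s$.

Now let $x\in Z$ and take $V,Z',W,g$ from Lemma \ref{move}(1). Pulling back along $g$ and using excision, we get a class on
$\A^1_V\times\A^1$ supported on $Z'\times\A^1$. It restricts to $c$ on $0_V\times\A^1$ and to zero on $1_V\times\A^1$. By the
claim for $B=V\times\A^1$ these restrictions agree. So all germs of $c$ vanish.
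\end{proof}

\section{\'Etale neighbourhoods of the affine line}\label{s3}

In the next two lemmas $V$ is a noetherian henselian local scheme with maximal ideal $\m$, closed point $v$, and infinite residue
field of characteristic $p\geq0$. Let $e\colon W\to\A^1_V$ be affine \'etale and an isomorphism over $v$. Every section of
$\A^1_V$ lifts uniquely to $W$. Let $z_0,z_1$ lift $0,1$, and consider the map
$$
\delta=z_0-z_1\colon\one\longrightarrow W_+\quad\text{in }\SH(V).
$$
We may shrink $W$ around $W_v$, and we choose $(\oW,D)$ as in Lemma \ref{compact}. The curve $\oW_v$ is irreducible with
normalization $\PP^1$, and $D_v$ is a single point $\infty$. Let $\I$ be the ideal of $D$, and let $\Pic(\oW,D)$ be the group of line
bundles trivialized on $D$.

If $p>0$, then $x^2+x+p$ has a root on $V$, so no residue field of $V$ is formally real. Over such fields $1-\langle-1\rangle$ is
killed by a power of $2$. By conservativity, the idempotent $(1-\langle-1\rangle)/2$ vanishes in $\SH(V)[1/2]$.

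The first lemma follows the rigidity argument of Suslin and Voevodsky \cite{SV}, which was adapted to framed transfers over a
field in \cite{AD}.

\begin{lem}\label{divisible}
The map $\delta$ is divisible by every integer $n$ invertible on $V$.
\end{lem}

\begin{proof}
Let $N_\epsilon\in[\one,\one]$ be induced by $x\mapsto x^N$ on $T$. The homotopy $x^{N-1}(x-\lambda)$ gives
$N_\epsilon=1+\langle-1\rangle(N-1)_\epsilon$. If $p\neq2$, put $N=2n$, so that $N_\epsilon=n(1+\langle-1\rangle)$. If $p=2$, put
$N=n$. Then $N_\epsilon-n$ is killed by a power of $2$. In both cases $N$ is invertible on $V$ and $n$ divides $N_\epsilon$.

By the Kummer sequence and proper base change in \'etale cohomology, $\Pic(\oW,D)/N$ embeds in $H^2_c(\A^1_v,\mu_N)=\Z/N$ by the
degree. So $z_0-z_1=NM$ for some $M\in\Pic(\oW,D)$. Choose a section $z_2$ of $W$ disjoint from $z_0,z_1$. It is an ample divisor.
For a large multiple $R_0$ of $z_2$, the bundle $M(R_0)$ has a section extending the trivialization on $D$ whose zero scheme $R_1$ misses
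$z_0,z_1,z_2$. Then $z_0+NR_0$ and $z_1+NR_1$ are disjoint, and they are the zero schemes of sections $s_0,s_1$ of one line bundle which
agree on $D$. The function $f=s_0/(s_0-s_1)$ is a finite map from an open subset of $W$ to $\A^1_V$. Hence $c(f)=c(f-1)$ in $[\one,W_+]$.

Near $R_0$ we have $f=wg^N$ with $w$ a unit. The corresponding part of $c(f)$ factors through the $N$th power map of $T$, so it is
divisible by $N_\epsilon$. The same holds for $R_1$ and $c(f-1)$. By \eqref{graph} there are units $u_0,u_1$ on $V$ with
$$
\langle u_0\rangle z_0\equiv\langle u_1\rangle z_1\pmod{N_\epsilon}.
$$
Composing with $W_+\to\one$ gives $\langle u_0\rangle\equiv\langle u_1\rangle$. Hence $N_\epsilon$ divides $\delta$.
\end{proof}

Rigidity is false with rational coefficients. In positive residue characteristic the following takes its place.

\begin{lem}\label{rational}
Suppose $p>0$, and let $W'\to W\smallsetminus W_v$ be a Nisnevich cover. Then a nonzero integer multiple of $\delta$ factors
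through $W'_+$ in $\SH(V)$.
\end{lem}

\begin{proof}
We may assume $W'$ affine and work in $\SH(V)\otimes\Q$. As no residue field is formally real, this is the category of Beilinson
motives \cite[\S16.2]{CD2}, and hence the category of rational $h$-motives \cite[Theorem 5.2.2]{CD1}. The free $h$-sheaves of
$\Q$-vector spaces have transfers for finite flat maps \cite[\S3.3]{Voe}. We use two consequences. First, pullback along a finite flat
surjection $V_1\to V$ is injective on maps out of $\one$. Second, a divisor on $W\times_VX$ which is finite flat over $X\in\Sm/V$ defines
a map $X_+\to W_+$, additively in the divisor and naturally in $X$. If $s_0,s_1$ are sections of a line bundle on $\oW$ which agree and
generate along $D$, the zero scheme of $(1-\lambda)s_0+\lambda s_1$ is such a divisor over $\A^1_V$. So every relation between sections
of $W$ which holds in $\Pic(\oW,D)$ also holds in $[\one,W_+]\otimes\Q$.

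Choose disjoint sections $y_1,\dots,y_m$ of $W$, so many that $L=\OO(\sum y_k)$ satisfies $H^1(\oW_v,(L\otimes\I)|_{\oW_v})=0$. We may
assume that there are $h_1,\dots,h_d$, generating an $\m$-primary ideal, such that every $y_k$ lifts to $W'$ over every $V_{h_a}$. Indeed,
$\OO(V)$ has an absolutely integrally closed extension which is a filtered union of finite free ones, and the local rings of such a ring are
strictly henselian \cite[Tag 0DCK]{St}. So the lifts exist Zariski locally after a finite flat surjective base change. By the first
consequence we may replace $V$ by each local component of this base change.

\emph{Step 1. Let $y=y_k$ and $h=h_a$. For $N$ large and any section $y'\equiv y\pmod{h^N}$, the map $y'-y$ factors through $W'_+$.}

This is Newton's lemma, as in \cite{Elk}. Put $x=e-e(y)$. Choose generators $w_1,\dots,w_l$ of $\OO(W'_h)$ over $\OO(V_h)[x]$ which vanish
on the lift of $y$. Since $W'$ is \'etale over $\A^1_V$, they satisfy equations
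$$
w_\alpha=b_\alpha x+Q_\alpha(x,w),\qquad Q_\alpha\in(x,w)^2,
$$
with coefficients in $\OO(V_h)$. Substitute $x=h^{2n}x'$ and $w=h^nw'$, and divide by $h^n$. For large $n$ the new equations have
coefficients in $\OO(V)$. They define a scheme which is \'etale over the $x'$-line along the zero section. Take the fibre product of its
\'etale locus with $W$ over the $x$-line. Let $W''$ be the union of the connected components of the fibres over $V$ which meet the zero section. It is
open \cite[15.6.5]{EGA}, hence smooth over $V$.

Over $V_h$, the scheme $W'_h$ cuts out a closed subscheme of $W''_h$ which contains the zero section. This subscheme is \'etale over the line, so it
is also open, and therefore equals $W''_h$. Thus $W''_h\to W$ factors through $W'$. Now let $N>2n$. Then $x(y')=h^{2n}\cdot hg$ for some $g$. As $V$ is
henselian, $x'=hg$ lifts to a section $y''$ of $W''$ which lies over $y'$ and agrees with the zero section modulo $h$. By the localization triangle, the
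difference of these two sections of $W''$ factors through $(W''_h)_+$.

\emph{Step 2.} For an ideal $\fa\subset\m$, let $Y_\fa\subset\oW$ be defined by $\fa\I$, and put
$$
G(\fa)=\ker\bigl(\Pic(\oW,D)\to\Pic(Y_\fa,D)\bigr).
$$
It contains the difference of any two sections which are congruent modulo $\fa$. \emph{Conversely, each $M\in G(\fa)$ equals $\sum_k(y_k'-y_k)$
for some sections $y'_k\equiv y_k\pmod\fa$.}

Indeed, coherent $H^1$ on $\oW$ is right exact, and $M$ is trivial on $\oW_v$. By Nakayama's lemma $H^1(L\otimes M\otimes\I)=0$, and hence
$H^1(L\otimes M\otimes\fa\I)=0$. So the canonical section of $L\cong L\otimes M$ on $Y_\fa$ extends to a section of $L\otimes M$ on $\oW$. Its zero scheme
lies in $W$, is finite flat over $V$, and equals $\sum y_k$ modulo $\fa$. It is therefore \'etale and of the form $\sum y'_k$.

\emph{Step 3. If $\fa$ is $\m$-primary, then $p^n(z_0-z_1)\in G(\fa)$ for some $n$.}

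We have $Y_\fa\smallsetminus D=\A^1_{V/\fa}$, with coordinate $e$. The image of $\I_\infty$ in the function field of $\PP^1_v$ is a nonzero ideal of the
local ring of $(\oW_v)_{\mathrm{red}}$ at $\infty$. It therefore contains $(e-1)^{-p^k}$ for large $k$. Let $b\in\I_\infty$ be a preimage. The units $1+b$ and
$(e/(e-1))^{p^k}$ of the artinian local ring at the generic point of $\A^1_{V/\fa}$ have the same residue. Since $p$ is nilpotent in that ring, they have
the same $p^l$th power for large $l$. As $\A^1_{V/\fa}$ has no embedded points, $(e/(e-1))^{p^{k+l}}$ extends to a meromorphic function on $Y_\fa$ which is
regular near $D$ and equal to $1$ on $D$. Its divisor is $p^{k+l}(z_0-z_1)$.

To conclude, take $N$ large enough for all $y_k$ and $h_a$ in Step 1, and put $\fa=(h_1^N,\dots,h_d^N)$. Two sections congruent modulo $\fa$ are joined by
a chain of sections whose $a$th link is a congruence modulo $h_a^N$. So Step 2 gives $G(\fa)=\sum_aG(h_a^N)$. By Steps 3 and 2, $p^n(z_0-z_1)$ is a sum in
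$\Pic(\oW,D)$ of differences $y'-y_k$ with $y'\equiv y_k$ modulo some $h_a^N$. Each of them factors through $W'_+$ by Step 1.
\end{proof}

We shall use one result on framed presheaves over a field \cite[Theorem 1.1]{GP2}. Over an infinite field, perfect or not, the sheafification of an
$\A^1$-invariant framed presheaf is $\A^1$-invariant, provided that in characteristic $2$ the presheaf takes values in $\Z[1/2]$-modules.

\begin{thm}\label{support}
Let $S$ be local with residue characteristic $p\geq0$. Let $P$ be a contravariant additive functor from the homotopy category of compact objects of
$\SH(S)$ to abelian groups. Suppose its values are uniquely $p$-divisible if $p>0$, and torsion if $p=0$. Let $F$ be the associated sheaf on $\Sm/S$. Then
$$
\Gamma_sF=\ker(F\to j_*j^*F)
$$
is strictly $\A^1$-invariant.
\end{thm}

\begin{proof}
By Theorem \ref{strict} it suffices to prove that $\Gamma_sF$ is $\A^1$-invariant. This property passes to subpresheaves and extensions of presheaves. Using
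$0\to P_{\mathrm{tors}}\to P\to P\otimes\Q$, we may assume either that $P$ is torsion, or that $P$ is rational and $p>0$.

It is enough to show $0^*c=1^*c$ for all $X$ and all $c\in\Gamma_sF(\A^1_X)$. By Lemma \ref{move}(2) we may check this on the henselization $V$ of $X$ at a
generic point $v$ of $X_s$. Replacing $X$ by $X\times\A^1$, we may assume that the residue field of $v$ is infinite. By continuity, $P$ induces an additive
functor on the compact objects of $\SH(V)$. Choose affine Nisnevich covers $Y\to\A^1_V$ and $(p_1,p_2)\colon Y'\to Y\times_{\A^1_V}Y$, and an element
$a\in P(Y)$ representing $c$ with $p_1^*a=p_2^*a$.

Let $W$ be as at the start of this section, and let $\Psi$ be a framed correspondence from $W$ to $Y$ over $V$. Then
\begin{equation}\label{ends}
z_0^*\Psi^*a=z_1^*\Psi^*a .
\end{equation}
In the torsion case this follows from Lemma \ref{divisible}. In the rational case $\Psi^*a$ vanishes on a Nisnevich cover of $W\smallsetminus W_v$, because $a$
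vanishes in $F(Y\smallsetminus Y_v)$. So Lemma \ref{rational} applies.

We claim that every framed correspondence $\psi$ from $v$ to $Y_v$ lifts to a correspondence $\tilde\psi$ from $V$ to $Y$. We also claim that if $\tilde\psi_0,\tilde\psi_1$ lift
the two ends of a correspondence from $\A^1_v$ to $Y_v$, then there are $W$ and $\Psi$ with $\Psi z_k=\tilde\psi_k$.

For the second claim, let $B$ be the henselization of $\OO(V)[\lambda]$ along $\m$, and let $O$ be the henselization of $\A^m_B$ along the support of the given
homotopy. The homotopy and the $\tilde\psi_k$ are points of the smooth affine $V$-scheme $\A^m\times Y$ with values in $O/\m O$ and $O/(\lambda-k)$. They agree on the
overlaps, so they glue to a point with values in $O/(\m O\cap\lambda(\lambda-1)O)$. This lifts to $O$, as the ideal is henselian \cite{Elk}. By Lemma \ref{hensel} the lift
is a framed correspondence over $B$, and it descends to some $W$. Its ends are the $\tilde\psi_k$, because a correspondence over $V$ is determined by its germ along the
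closed fibre of its support. The first claim is proved in the same way, with $\OO(V)$ in place of $B$ and no gluing.

Let $h(Y_v)$ be the presheaf on $\Sm/v$ of abelian groups generated by the framed correspondences to $Y_v$, modulo additivity in the support, $\A^1$-homotopy, and
$\sigma\circ\psi=\psi$. If $p=2$, invert $2$ in it. This is an $\A^1$-invariant framed presheaf. For $\sigma$-stability, note that if $\psi$ has even level, then $\psi\circ\sigma$ and
$\sigma\circ\psi$ differ by an even permutation of the coordinates and equations, which is a product of elementary matrices. By the claims and \eqref{ends}, the rule
$\psi\mapsto\tilde\psi^*a$ is independent of the lift and gives a homomorphism $h(Y_v)(v)\to P(V)$. Correspondences to $Y'_v$ lift as well, so this homomorphism factors through
$Q(v)$, where
$$
Q=\coker\bigl(p_1-p_2\colon h(Y'_v)\to h(Y_v)\bigr).
$$
The identity of $Y_v$ defines a section of the sheafification of $Q$ over $\A^1_v$. By the result of \cite{GP2} recalled above, this section is constant. So if $y_0,y_1\colon V\to Y$
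lift the sections $0,1$, their restrictions to $v$ agree in $Q(v)$. Hence $0^*c=y_0^*a=y_1^*a=1^*c$.
\end{proof}

\section{Homotopy sheaves and connectivity}\label{s4}

A \emph{prespectrum} is a sequence $Y=(Y_n)_{n\geq0}$ of Nisnevich sheaves of spectra on $\Sm/S$ with maps $Y_n\to\Omega_\G Y_{n+1}$. No $\A^1$-invariance is assumed. Since
$\Omega_\G$ preserves filtered colimits,
$$
(\Theta Y)_n=\colim_d\,\Omega_\G^dY_{n+d}
$$
is the reflection onto the prespectra whose structure maps are equivalences \cite[\S4]{Hov}. The functor $\Theta$ is exact and preserves filtered colimits. We identify $\SH(S)$ with the
$\A^1$-invariant objects in its image.

On stalks, $\G\wedge Y_n$ is a sum of copies of $Y_n$. Hence the Postnikov truncations of a prespectrum are prespectra. Its homotopy sheaves $\upi_rY$ are \emph{graded sheaves}: sequences
$F=(F_n)$ of sheaves of abelian groups with natural maps
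$$
F_n(X)\longrightarrow F_{n+1}(X_+\wedge\G),\qquad a\longmapsto a\{t\}.
$$
We write $HF$ for the corresponding prespectrum. Call $F$ \emph{nilpotent} if each section $a$ satisfies $a\{t_1,\dots,t_d\}=0$ for some $d$. Nilpotent graded sheaves form a Serre subcategory.
Call $F$ \emph{good} if $\Theta HF$ is $\A^1$-invariant.

\begin{lem}\label{theta}
\begin{enumerate}
\item The maps $\upi_rY\to\upi_r\Theta Y$ have nilpotent kernel and cokernel.
\item If $F$ is nilpotent, then $\Theta HF=0$. So $F$ is good.
\item If all $F_n$ are strictly $\A^1$-invariant, then $F$ is good. If two terms of a short exact sequence are good, so is the third.
\item Let $Y$ be bounded above. If its homotopy sheaves are good, then $\Theta Y\in\SH(S)$. If they are nilpotent, then $\Theta Y=0$.
\end{enumerate}
\end{lem}

\begin{proof}
If $a\in\pi_r(\Theta Y)_n(X)$ comes from $b\in\pi_rY_{n+d}(X_+\wedge\G^{\wedge d})$, then $a\{t_1,\dots,t_d\}$ is the image of $b$. A class which dies in $\Theta Y$ is killed by some
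$\{t_1,\dots,t_d\}$, by the formula for $\Theta$. This gives (1).

A class in $H^q(X,F_n)$ comes from a subsheaf $F'$ generated by finitely many sections. For large $d$ the map $HF'\to\Omega_\G^dHF_{n+d}$ is zero on $\upi_0$. It is then null, because the target is
coconnective. This gives (2). Part (3) is clear. For (4), write $Y$ as the colimit of the bounded prespectra $\tau_{\geq-r}Y$.
\end{proof}

\begin{thm}\label{good}
The homotopy sheaves of an admissible $E\in\SH(S)$ are good.
\end{thm}

\begin{proof}
We argue by induction on $\dim S$. The $\A^1$-invariance of a sheaf of spectra can be checked on stalks, and admissibility passes to henselizations and open subschemes. By continuity we may therefore assume that $S$ is
henselian local. The homotopy sheaves of any spectrum $i_*E'$ are strictly $\A^1$-invariant, by Morel's theorem and the exactness of $i_*$. This settles the case $\dim S=0$.

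Suppose $\dim S=1$. Let $F'$ be a homotopy sheaf of $j^*E$ in some weight. It is strictly $\A^1$-invariant, so $X\mapsto H^q(X^\circ,F')$ is an $\A^1$-invariant framed presheaf. For $q>0$, each of its sections
vanishes on a dense open subset of $X^\circ$. The closure of the complement contains no generic point of $X_s$, since these points have codimension one in $X$. By Lemma \ref{move}(2) we get $R^qj_*F'=0$, a fact
also found in \cite{Dr2}. Hence the homotopy sheaves of $j_*j^*E$ are the sheaves $j_*F'$, and these are strictly $\A^1$-invariant. In the exact sequence
$$
\upi_{r+1}j_*j^*E\xrightarrow{\partial}\upi_ri_*i^!E\to\upi_rE\to\upi_rj_*j^*E\xrightarrow{\partial}\upi_{r-1}i_*i^!E
$$
the images of $\partial$ are $\A^1$-invariant framed sheaves killed by $j^*$. They are good by Theorem \ref{strict}, so $\upi_rE$ is good by Lemma \ref{theta}(3).

Suppose $\dim S\geq2$, and let $p$ be the residue characteristic, so that $E/p=0$. We first observe:
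\begin{enumerate}
\item[($*$)] Let $f\colon E'\to E''$ be a map in $\SH(S)$ with $E'/p=E''/p=0$. If $\upi_rf$ has nilpotent kernel and cokernel over $S^\circ$, then its kernel and cokernel are good.
\end{enumerate}
Indeed, let $K$ be the kernel or the cokernel. Theorem \ref{support} applies to each $K_n$, so $\Gamma_sK$ is good. The quotient $K/\Gamma_sK$ embeds in $j_*j^*K$, so it is nilpotent.

It suffices to treat $F=\upi_0E$. By induction and Lemma \ref{theta}(4), the prespectra $M=\Theta H(j^*F)$ and $M'=\Theta\tau_{\leq0}j^*E$ belong to $\SH(S^\circ)$. Consider
$$
E\longrightarrow j_*M'\longleftarrow j_*M .
$$
We have $j_*M/p=j_*M'/p=0$, since $\Theta$ and $j_*$ preserve colimits. By Lemma \ref{theta}(1), ($*$) applies to both maps with $r=0$. So $F$ is good if $\upi_0j_*M$ is. For $r<0$, the sheaf $\upi_rM$ is nilpotent, so
$\upi_rj_*M$ is good by ($*$) for the map $0\to j_*M$. Thus $\Theta\tau_{<0}j_*M$ is $\A^1$-invariant. As $j_*M$ is coconnective, there is a fibre sequence
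$$
\Theta H\upi_0j_*M\longrightarrow j_*M\longrightarrow\Theta\tau_{<0}j_*M .
$$
It shows that $\upi_0j_*M$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conn}]
By Theorem \ref{good}, $\Theta\tau_{<0}E$ belongs to $\SH(S)$. Its sections have no homotopy in degrees $\geq0$, so it is right orthogonal to $\SH(S)_{\geq0}$. Hence the map $E\to\Theta\tau_{<0}E$ is null. By Lemma
\ref{theta}(1), the graded sheaves $\upi_{-r}E$ are nilpotent for $r>0$. This is the first assertion.

Now $\Theta\tau_{<0}E=0$ by Lemma \ref{theta}(4), so $\tau_{\geq0}E\to E$ is a stable motivic equivalence. The sectionwise connective cover is locally equivalent to $\tau_{\geq0}E$ in each weight.
\end{proof}

\section{Special framed motivic $\Gamma$-spaces and connective spectra}\label{s5}

Let $\mathcal C(S)\subset\SH(S)_{\geq0}$ be generated by the spectra $\G^{\wedge-n}\wedge U_+$ under colimits alone. For every motivic $\Gamma$-space,
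\begin{equation}\label{tel}
\X_{S^1,\G}(U)\simeq\colim_n\ \Sigma^\infty_\G\X(\bS,U\times\G^{\wedge n})\wedge\G^{\wedge-n}\ \in\ \mathcal C(S),
\end{equation}
because a sectionwise connective presheaf of spectra is a colimit of suspension spectra of representables.

Give $\M$ the injective motivic model structure, in which every object is cofibrant. Bispectra, with the stable model structure, form a cofibrantly generated $\M$-model category $\mathcal B$ \cite[\S6]{Hov}. The enriched small
object argument gives an $\M$-enriched fibrant replacement $\mathrm{id}\to R$ on $\mathcal B$; see \cite[\S13.2]{Rie} and \cite{DRO}.

Call an enriched functor $\Psi\colon\Gamma^{\mathrm{op}}\boxtimes\Sm/S_+\to\mathcal B$ \emph{linear} if $\Psi(1_+,-)$ is $\A^1$-invariant and Nisnevich excisive as a functor to $\SH(S)$, and the assembly maps
$$
K\wedge\Psi(1_+,U)\to\Psi(K,U),\qquad\G\wedge\Psi(1_+,U)\to\Psi(1_+,U\times\G)
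$$
are stable equivalences. For a bispectrum $E$, the functor $\Psi_E(K,U)=K\wedge U_+\wedge E$ is linear. For a motivic $\Gamma$-space $\X$, put $\Psi_\X(K,U)=\ev(\X(K\wedge-,U\times-))$.

\begin{lem}\label{linear}
If $\X$ is special, then $\Psi_\X$ is linear.
\end{lem}

\begin{proof}
Write $\Psi=\Psi_\X(1_+,-)$. It is $\A^1$-invariant and excisive by Axioms (4) and (5). The first assembly map is a sectionwise stable equivalence in each weight by \cite[Lemma 4.1]{BF}.

For the second we use the cyclic permutation argument; compare \cite{DRO}. The functor $\Psi$ extends to a colimit preserving functor on motivic $S^1$-spectra. There, even permutations act on
$\G^{\wedge n+1}$ as the identity, since they do so on $\A^{n+1}/(\A^{n+1}\smallsetminus0)$. So they act as the identity on $\Psi(U\times\G^{\wedge n+1})$.

Let $C\in\SH(S)$ be compact, and put $A_n=[C\wedge\G^{\wedge n},\Sigma^\infty_\G\X(\bS,U\times\G^{\wedge n})]$. By \eqref{tel}, every group $[C\wedge\G^{\wedge k},\Psi(U\times\G^{\wedge k})]$ is identified with $\colim A_n$. In these
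terms, assembly sends $f\in A_n$ to the conjugate of its image $f'\in A_{n+1}$ by a cyclic permutation of the $n+1$ factors. For even $n$ this permutation acts trivially on $C\wedge\G^{\wedge n+1}$ and on
$\Psi(U\times\G^{\wedge n+1})$. So the conjugate equals $f'$ in the colimit, and assembly induces the identity of $\colim A_n$.
\end{proof}

For a linear $\Psi$, let $\Omega\Psi$ be the motivic $\Gamma$-space $(K,U)\mapsto(R\Psi(K,U))_{0,0}$.

\begin{lem}\label{machine}
There is an autoequivalence $\Phi$ of $\SH(S)$, restricting to one of each $\SH(S)^\Lambda_{\geq0}$, with the following property. Assume condition \textup{(a)} of Theorem \ref{main}, and let $\Psi$ be linear with values in
$\SH(S)^\Lambda_{\geq0}$. Then $\Omega\Psi$ is very special, and
$$
(\Omega\Psi)_{S^1,\G}(U)\simeq\Phi\Psi(1_+,U)
$$
naturally in $\Psi$ and $U$. If $\Psi=\Psi_\X$, the natural map $\X\to\Omega\Psi_\X$ is a stable equivalence.
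\end{lem}

\begin{proof}
A double bispectrum is a bispectrum $Y=(Y_{i,j})$ of objects of $\mathcal B$. Its \emph{inner edge} is $Y_{0,0}$, and its \emph{outer edge} is the bispectrum $(i,j)\mapsto(Y_{i,j})_{0,0}$. As $S^1$ and $\G$ are invertible in
$\SH(S)$, each edge is an equivalence from the $\infty$-category of double $\Omega$-bispectra to $\SH(S)$ \cite[Theorem 5.1]{Hov}. Let $\Phi$ take the inner edge to the outer edge. It commutes with $\Omega^\infty$ and with
$\Omega_\G$. By adjunction it fixes the generators $\G^{\wedge-n}\wedge U_+$, so it restricts to an autoequivalence of $\SH(S)^\Lambda_{\geq0}$.

Put $Y_{i,j}=\Psi(S^i,U\times\G^{\wedge j})$. By linearity $RY=(RY_{i,j})$ is a double $\Omega$-bispectrum, so $Y\to RY$ is a stable fibrant replacement. The outer edge $Y'$ of $RY$ is a fibrant model of
$\Phi\Psi(1_+,U)$. Since $R$ is enriched, there is a natural map of bispectra
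$$
\eta\colon(\Omega\Psi)_{S^1,\G}(U)\longrightarrow Y'.
$$
The space $\Omega\Psi(n_+,U)(V)$ is the space of maps from $V_+$ to the $n$-fold product of $\Psi(1_+,U)$. So $\Omega\Psi(-,U)(V)$ is a very special $\Gamma$-space. By Segal's theorem \cite[Theorem 4.2]{BF}, $\eta$ is a
sectionwise connective cover in weight zero. In weight zero, both sides take disjoint unions in $U$ to sums. Hence the weight $j$ part of $\eta$ is a direct summand of the weight zero part for $U\times\G_m^j$. So $\eta$ is a sectionwise connective
cover in every weight. This gives Axioms (1)--(4) and grouplikeness. By Theorem \ref{conn}, $\eta$ is a stable equivalence. This gives the asserted formula and Axiom (5).

Finally let $\Psi=\Psi_\X$. The map $Y\to RY$ is a stable equivalence on inner edges. Now $Y$ is symmetric under exchanging the inner and outer indices, and stable fibrant replacements are unique. So $Y\to RY$ is a stable equivalence on
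outer edges too. That map is the composite of $\X_{S^1,\G}(U)\to(\Omega\Psi_\X)_{S^1,\G}(U)$ with $\eta$.
\end{proof}

\begin{lem}\label{framed}
For every bispectrum $E$ there is a sectionwise equivalence from $\Omega\Psi_E$ to a framed motivic $\Gamma$-space $\Gamma_E$ whose presheaves $\pi^s_n\Gamma_E(\bS,U)$ are $\sigma$-stable.
\end{lem}

\begin{proof}
We imitate the definition of $\Fr(-,Y)$ in \cite{GP1}. The functor $\mathcal F(A)=R(A\wedge E)_{0,0}$ on $\M$ is enriched. For $A=K\wedge U_+$ put
$$
\Gamma_E(K,U)=\colim_n\ \uhom\bigl((\PP^1)^{\wedge n},\mathcal F(A\wedge T^{\wedge n})\bigr).
$$
The transition maps smash with $\sigma$ in the last place and apply assembly. They are sectionwise equivalences, since $\sigma$ is a motivic equivalence and $T$ is invertible. A correspondence
$X_+\wedge(\PP^1)^{\wedge m}\to Y_+\wedge T^{\wedge m}$ takes a section over $Y$ to the composite
$$
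X_+\wedge(\PP^1)^{\wedge m+n}\to T^{\wedge m}\wedge Y_+\wedge(\PP^1)^{\wedge n}\to T^{\wedge m}\wedge\mathcal F(A\wedge T^{\wedge n})\to\mathcal F(A\wedge T^{\wedge m}\wedge T^{\wedge n}).
$$
The new factors are inserted on the left, so this commutes with the transition maps. By associativity of assembly, it respects composition of correspondences and the enrichment in $(K,U)$. Thus $\Gamma_E$ is framed. On homotopy groups, $\sigma^*$ and the
transition map differ by conjugation with a cyclic permutation of $n+1$ factors, which is trivial for even $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except for \textup{(d)}$\Rightarrow$\textup{(a)}]
Assume (a), and let $E\in\SH(S)^\Lambda_{\geq0}$. By Lemmas \ref{machine} and \ref{framed}, $\Gamma_E$ is a very special framed motivic $\Gamma$-space with coefficients in $\Lambda$, and $\ev(\Gamma_E)\simeq\Phi E$. So the functor in (b) is essentially
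surjective. It is fully faithful by definition.

The functor $E\mapsto\Omega\Psi_E$ takes bispectra representing objects of $\SH(S)^\Lambda_{\geq0}$ to $\Gamma\M^{\mathsf{sp}}(S)^\Lambda$. It preserves stable equivalences, and its composite with $\ev$ is the equivalence $\Phi$. For
$\X\in\Gamma\M^{\mathsf{sp}}(S)^\Lambda$, assembly gives $\Psi_{\ev(\X)}\to\Psi_\X$, which is the identity at $(1_+,S)$. By Lemmas \ref{linear} and \ref{machine},
$$
\X\longrightarrow\Omega\Psi_\X\longleftarrow\Omega\Psi_{\ev(\X)}
$$
is a natural zigzag of stable equivalences in $\Gamma\M^{\mathsf{sp}}(S)^\Lambda$. After localization, $\ev$ therefore has both a left and a right inverse. This proves (c). Each of (b) and (c) plainly implies (d).
\end{proof}

\section{Spectra which do not come from motivic $\Gamma$-spaces}\label{s6}

The obstruction comes from a tangent vector on the normalization of a cusp. The following lemma finds a suitable cusp without assuming regularity or excellence.

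\begin{lem}\label{cusp}
Let $(A,\m)$ be a noetherian local domain of dimension two. There are local homomorphisms $A\to R\to O$, with $R$ regular and $O$ a discrete valuation ring, and a uniformizer $\tau$ of $O$, such that:
\begin{enumerate}
\item $O/\tau^2=k'[\epsilon]$ as an $R$-algebra, where $k'$ is the residue field of $R$ and $\epsilon$ is the class of $\tau$;
\item the image $\bar A$ of $A$ in $O$ has dimension one, and $\bar A[\tau]$ is finite and birational over $\bar A$, and local with the same residue field.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a,b$ be a system of parameters. They are analytically independent, so $A[b/a]/\m A[b/a]$ is a polynomial ring in one variable over $A/\m$. Let $A'$ be the normalization of the two-dimensional domain $A[b/a]$, and let $\mathfrak q$ be a prime over
$\m A[b/a]$. By \cite[(33.10), (33.12)]{Nag}, $A'$ is noetherian and its residue fields are finite over those of $A[b/a]$. So $A'/\mathfrak q$ is a curve of finite type over $A/\m$, and $A'_{\mathfrak q}$ is a discrete valuation ring. Let $R$ be the local ring of $A'$ at a
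regular closed point of this curve at which $\mathfrak q$ is principal. It is regular of dimension two. Let $u,w$ be regular parameters.

For $l\geq1$, the ring $O_l=R[\theta]/(\theta^2-u,\,w-\theta^{2l+1})$ is a discrete valuation ring with uniformizer $\theta$. It satisfies (1) for any choice of uniformizer. The kernel of $R\to O_l$ contains $w^2-u^{2l+1}$ but not $u$. So these kernels are distinct primes of height one. Choose $l$ such that a common
denominator $c\in A$ of $u$ and $w$ is nonzero in $O=O_l$. The kernel of $A\to O$ is nonzero by birationality, and it does not contain $cu\in\m$. So $\dim\bar A=1$. Moreover $\theta=w/u^l$ lies in the fraction field of $\bar A$.

By the Krull--Akizuki theorem, the normalization of $\bar A$ is a semilocal principal ideal domain. One of its localizations is $O\cap\mathrm{Frac}(\bar A)$, which contains $\theta$. A generator $\tau$ of the Jacobson radical of the normalization is therefore a uniformizer of $O$, and it satisfies (2).
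\end{proof}

Let $S=\Spec A$, and let $\iota\colon D=\Spec\bar A\to S$ be the inclusion. The finite map $\nu\colon\Spec\bar A[\tau]\to D$ is an isomorphism on reduced fibres. By proper base change and conservativity, $\G\to\nu_*\nu^*\G$ is an equivalence in $\SH(D)$.
So the unit $1+\tau$ defines a map $\beta\colon\one\to\iota_*\G$ in $\SH(S)$. Let $B$ be the homotopy pullback of
$$
\one\xrightarrow{\ \beta\ }\iota_*\G\longleftarrow\G .
$$
It is very effective, since it sits in a cofibre sequence
\begin{equation}\label{ext}
\G\wedge(S\smallsetminus D)_+\longrightarrow B\longrightarrow\one .
\end{equation}

\begin{thm}\label{counter}
If $\ell\geq0$ is the residue characteristic of $A$, then $B/\ell\notin\mathcal C(S)$.
\end{thm}

\begin{proof}
By \eqref{ext} we have $i^*B=\one$. Let $Q$ be the cokernel of the map of graded sheaves
$$
\upi_0(B/\ell)\longrightarrow\upi_0(i_*\one/\ell).
$$
The target is strictly $\A^1$-invariant by Morel's theorem, and the image is so by Theorem \ref{strict}. Hence $H=\Theta HQ$ belongs to $\SH(S)$, and $j^*H=0$. As $i_*\one/\ell$ has no negative homotopy sheaves, there is a canonical map $i_*\one/\ell\to H$.

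Suppose $B/\ell\in\mathcal C(S)$. The space of maps from a connective spectrum to $H$ is discrete. Consider the connective spectra $E$ such that a map $E\to H$ vanishes as soon as it vanishes on all generators $\G^{\wedge-n}\wedge U_+\to E$. By discreteness this class is closed under
colimits, so it contains $B/\ell$. By the definition of $Q$, the composite $B/\ell\to i_*\one/\ell\to H$ is therefore null. Since $H\simeq i_*i^*H$, adjunction shows that $i_*\one/\ell\to H$ is null. Thus the unit class of $i_*\one/\ell$ is killed in $Q$ by some
$\{t_1,\dots,t_n\}$.

So there are an \'etale neighbourhood $V\to\G^n_{m,S}$ of the generic point of the closed fibre, and a map $V_+\to\G^{\wedge n}\wedge B/\ell$ lifting $\{t_1,\dots,t_n\}$ on $V_s$. Its components
$$
x\colon V_+\to\G^{\wedge n}/\ell,\qquad y\colon V_+\to\G^{\wedge n+1}/\ell
$$
satisfy $x=\{t_1,\dots,t_n\}$ on $V_s$ and $y=x\beta$ on $V_D$.

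The schemes $V_R$ and $V_O$ are regular, so $\mathbf{KGL}$ represents their $K$-theory \cite[\S13.1]{CD2}. Use $K$-theory with coefficients $\Z/\ell$ if $\ell>0$ and $\Q$ if $\ell=0$. We obtain classes $x$ and $y$ of degrees $n$ and $n+1$ on $V_R$, with
$y=\pm x\{1+\tau\}$ on $V_O$. Put $F=k'(t_1,\dots,t_n)$, and restrict along $\Spec F[\epsilon]\to V_O$. By Lemma \ref{cusp}(1), the composite map to $V_R$ factors through $\Spec F$. So the symbol $\{t_1,\dots,t_n,1+\epsilon\}$ is pulled back from $F$. It vanishes
at $\epsilon=0$, so it is zero in $K_{n+1}(F[\epsilon])/\ell$, respectively in $K_{n+1}(F[\epsilon])\otimes\Q$.

The Dennis trace takes this symbol to the $k'$-vector space $HH_{n+1}(F[\epsilon]/k')$. Up to sign, its image is the nonzero element
$$
\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}\otimes\frac{d\epsilon}{1+\epsilon}
$$
of the K\"unneth summand $\Omega^n_{F/k'}\otimes_{k'}\Omega^1_{k'[\epsilon]/k'}$. As $k'$ has characteristic $\ell$, this is a contradiction.
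\end{proof}

\begin{proof}[Proof of \textup{(d)}$\Rightarrow$\textup{(a)} in Theorem \ref{main}]
Let $S$ be arbitrary, and suppose $s\in S$ has residue characteristic $\ell\in\Lambda$ and $\dim\OO_{S,s}\geq2$. Choose an integral closed subscheme $Z\subset S$ through $s$ such that $A=\OO_{Z,s}$ has dimension two. By continuity, the extension \eqref{ext} spreads out to
an open subscheme $Z'$ of $Z$. Extension by zero from $Z'$ to $S$ takes an open subscheme of $Z'$ to the cofibre of an inclusion of open subschemes of $S$. So we obtain a very effective $B'\in\SH(S)$ which pulls back to $B$ on $\Spec A$.

The spectrum $B'/\ell$ is very effective and lies in $\SH(S)^\Lambda_{\geq0}$. Pullback takes $\mathcal C(S)$ into $\mathcal C(\Spec A)$, so $B'/\ell\notin\mathcal C(S)$ by Theorem \ref{counter}. By \eqref{tel}, it is not the spectrum of any motivic $\Gamma$-space.
\end{proof}

\end{document}
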